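\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem,microtype}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\cost}{cost}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Subcubic triangle-free planar graphs have fractional chromatic number at most $30/11$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every subcubic triangle-free planar graph has fractional chromatic
number at most $30/11$. For planar graphs, this improves the bound $14/5$ of
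Dvo\v{r}\'ak, Sereni and Volec and the bound $11/4$ of Dvo\v{r}\'ak, Lidick\'y and
Postle. We also obtain the value $8/3$ conjectured by Heckman and Thomas for
several classes of planar graphs.
\end{abstract}

\section{Introduction}
By Gr\"otzsch's theorem, three colors suffice for every triangle-free planar
graph. If the graph is also \emph{subcubic}, that is, has maximum degree at most
three, then fractional colorings do strictly better. A graph $G$ is
\emph{fractionally $k$-colorable} if some probability distribution on its
independent sets covers each vertex with probability at least $1/k$. The least
such $k$ is the \emph{fractional chromatic number} $\chi_f(G)$.

Dvo\v{r}\'ak, Sereni and Volec~\cite{DSV} proved that $\chi_f(G)\le14/5$ for every
subcubic triangle-free graph $G$. The graphs attaining this bound are not
planar, and they singled out the planar case as the next target.

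\begin{conjecture}[Heckman and Thomas~\cite{HT06}]\label{conj}
If $G$ is planar, subcubic and triangle-free, then $\chi_f(G)\le 8/3$.
\end{conjecture}

The best bound known so far is $11/4$, due to Dvo\v{r}\'ak, Lidick\'y and
Postle~\cite{DLP}. Our main result lowers it.

\begin{theorem}\label{thm-main}
If $G$ is planar, subcubic and triangle-free, then $\chi_f(G)\le 30/11$.
\end{theorem}

Since $30/11>8/3$, Conjecture~\ref{conj} remains open. We do reach the
conjectured value in the following cases.

\begin{theorem}\label{thm-exact}
A subcubic triangle-free planar graph $G$ has $\chi_f(G)\le8/3$ whenever one of
the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item No two $5$-cycles of $G$ share an edge.
\item Every subgraph of $G$ of minimum degree at least two has at least four
vertices of degree two.
\item $G$ is cubic, cyclically $5$-edge-connected, and has a face of even length.
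\end{enumerate}
Moreover, every cyclically $4$-edge-connected cubic planar graph on $n$ vertices
has fractional chromatic number at most $8n/(3n-4)$.
\end{theorem}

The bound in (b) is attained by the graph $K_4'$ obtained from $K_4$ by
subdividing two disjoint edges twice each. It has eight vertices and
independence number three.

\subsection{History of the problem and related results}
Staton~\cite{Sta} showed that a subcubic triangle-free graph on $n$ vertices has
an independent set of size at least $5n/14$. Heckman and Thomas~\cite{HT01}
asked for the fractional version. It was proved in~\cite{DSV}, after weaker
bounds by Hatami and Zhu~\cite{HZ}, Lu and Peng~\cite{LP}, Ferguson, Kaiser and
Kr\'al'~\cite{FKK}, and Liu~\cite{Liu}.

For planar graphs, Heckman and Thomas~\cite{HT06} raised $5n/14$ to $3n/8$.
Cames van Batenburg, Goedgebeur and Joret~\cite{CGJ} showed that it is enough to
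forbid six non-planar subgraphs, and conjectured the corresponding fractional
statement. The computer-assisted theorem of~\cite{DLP} gives $\chi_f\le11/4$ for
all connected subcubic triangle-free graphs except two. That bound is attained
by non-planar graphs on $11$ and $22$ vertices.

The proofs in~\cite{DSV,DLP} are inductions in which vertices of small degree
receive more colors. We instead look for heavy induced bipartite subgraphs,
using the min-max theorem for $T$-joins. Faria, Klein and Stehl\'ik~\cite{FKS}
used $T$-joins in this way to find large unweighted independent sets in
fullerenes. Our main tool is Theorem~\ref{thm-pot}, an inequality for packings
of cycles. It was suggested by the four corners that every cycle has in a
rectangular drawing of a cubic graph~\cite{Tho}, and its proof uses a potential
in the style of Kostochka and Yancey~\cite{KY}. From~\cite{DSV} we take the
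treatment of $2$-edge-cuts, the averaging of several reductions, and the word
``nail''. Lemma~\ref{lem-even} is a relative of the even-cycle reductions
of~\cite{DSV,CGJ}. The theorem of~\cite{DLP} is used once, in
Lemma~\ref{lem-bare}. Nothing else relies on a computer.

\section{Preliminaries}
For a function $g\colon V(G)\to[0,8]$, a \emph{$g$-coloring} of $G$ assigns to
each vertex $v$ a subset of $[0,8)$ of measure at least $g(v)$, so that adjacent
vertices get disjoint sets. Thus Theorem~\ref{thm-main} asks for a
$\frac{44}{15}$-coloring, and we note that $\frac{44}{15}=3-\frac1{15}$.

For rational $g$, a $g$-coloring exists if and only if for all non-negative
rational weights $w$ some independent set has weight at least
$\frac18\sum_v g(v)w(v)$; see~\cite[Theorem~2.1]{DSV}. Colorings can be
averaged: if a coloring is drawn at random from a finite list and each vertex
$v$ gets expected measure at least $g(v)$, then $G$ has a $g$-coloring.

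A \emph{charged graph} is a subcubic multigraph with a function $c$ from its
vertices to $\{0,1,2\}$ that is positive on the vertices of degree three. The
\emph{surplus} of a vertex $v$ is $c(v)+2-\deg(v)\ge0$. A \emph{nail} is a vertex
of degree two and charge one. The \emph{potential} of a subgraph $K$ is
\[\rho(K)=\sum_{v\in V(K)}\bigl(c(v)+2-\deg_K(v)\bigr).\]
It is the total surplus of $K$ plus the number $\sum_{v\in V(K)}(\deg v-\deg_Kv)$
of \emph{missing ends} of $K$. A \emph{core} is a non-empty subgraph of minimum
degree at least two. Given a multiset of cycles and paths, the \emph{load}
$\ell(e)$ is the number of its members that contain the edge $e$.

\begin{lemma}\label{lem-col}
Let $G$ be a planar charged graph. If every multiset $\CC$ of odd cycles
satisfies
\begin{equation}\label{eq-main}
4\abs{\CC}\le\sum_{v\in V(G)}c(v)\max_{e\ni v}\ell(e),
\end{equation}
then $G$ has a $(4-c)$-coloring.
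\end{lemma}
\begin{proof}
Given weights $w$, let each edge $uv$ have capacity $\min\{w(u),w(v)\}$. In a
planar graph, the least total capacity $\tau$ of a set of edges meeting all odd
cycles equals the largest value of a fractional packing of odd cycles within
these capacities. This is the theorem of Edmonds and Johnson~\cite{EJ} applied to
the dual graph; see also~\cite{Sey}. Scaling an optimal packing to a multiset
and using~\eqref{eq-main} gives $4\tau\le\sum_vc(v)w(v)$.

Delete the lighter end of each edge of an optimal set. The remaining graph is
bipartite, so one of its two classes has weight at least
$\frac12(\sum_vw(v)-\tau)\ge\frac18\sum_v(4-c(v))w(v)$.
\end{proof}

We need the following consequence of the main result of~\cite{DLP}.

\begin{lemma}\label{lem-dlp}
Let $G$ be a connected subcubic triangle-free graph with at least two vertices
of degree two, and let $x$ be one of them. Then $G$ has a coloring in which $x$
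gets measure $40/11$ and every other vertex gets $32/11$.
\end{lemma}
\begin{proof}
Put $d(x)=2$ and $d(v)=3$ for $v\ne x$. Call a vertex $v$ of an induced subgraph
$F$ \emph{pinned} if $\deg_F(v)<d(v)$. By~\cite[Observation~2.2 and
Theorem~2.3]{DLP}, if the coloring does not exist, then $G$ has an induced
subgraph $F$ of one of three kinds:
\begin{itemize}
\item $F$ has no pinned vertex;
\item $F$ has one pinned vertex and at least three unpinned vertices of degree two;
\item $F$ has two pinned vertices and is $C_5$ or $K_4'$.
\end{itemize}
Only $x$ can be an unpinned vertex of degree two, which excludes the last two
kinds. In the first case $F=G$, and yet the second vertex of degree two is pinned.
\end{proof}

A cubic graph is \emph{cyclically $k$-edge-connected} if it is $3$-connected and
no set of fewer than $k$ edges separates two cycles. The dual $T$ of a
$3$-connected cubic plane graph $H$ is a simple triangulation. We identify the
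faces of $H$ with the vertices of $T$. A cycle of $T$ corresponds to a minimal
edge-cut of $H$, and the two discs that it bounds correspond to the two parts of
the cut. So $H$ is cyclically $4$-edge-connected exactly when $T$ has no
separating triangle. In that case:
\begin{equation}\label{eq-face}
\text{deleting the vertices of a face of $H$ leaves a $2$-edge-connected graph,}
\end{equation}
possibly a single vertex. Indeed, a cut with at most one edge would give parallel
edges or a separating triangle in $T$ through that face.

A \emph{patch} is a closed disc bounded by a cycle of $T$ of length at most five,
whose interior contains at least two vertices, all of degree at least five.

\begin{lemma}\label{lem-patch}
A patch that is minimal under inclusion is bounded by a $5$-cycle, has at least
six interior vertices, and has an interior vertex with no neighbor on the
boundary. In particular, every patch contains at least $15$ faces of $T$.
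\end{lemma}
\begin{proof}
Let the boundary $Z$ have length $r$, let $p$ be the number of interior
vertices, and let $e$ be the number of edges between them and $Z$. Inside the
patch, a cycle of length at most four cannot enclose exactly one vertex. Hence,
by minimality, $Z$ has no chord in the patch. The patch has $3p+r-3$ edges not on
$Z$. Summing the degrees of the interior vertices gives $2(3p+r-3)-e\ge5p$, that
is, $p\ge e-2r+6$.

If $p=2$, then $e\ge8$, which contradicts this inequality. So $p\ge3$. If
$r\le4$, removing a face incident with an edge of $Z$ gives a smaller patch. So
$r=5$ and $p\ge e-4$.

An interior vertex adjacent to two non-consecutive vertices of $Z$ would split
the patch into two discs with at most one interior vertex in total, giving
$p\le2$. Therefore the five faces at the edges of $Z$ have five distinct
apexes, each with two neighbors on $Z$. It follows that $e\ge10$ and $p\ge6$, and
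that at most $e-5<p$ interior vertices have a neighbor on $Z$. The number of faces
is $2p+3\ge15$.
\end{proof}

\section{The proof}
We begin with a sufficient condition for~\eqref{eq-main} that does not involve
planarity. For this purpose we allow a charged graph to have one additional
vertex of arbitrary degree, the \emph{hub}. The hub has no charge, and it
contributes $2$ to the potential of every subgraph containing it. The identity
$\rho(K\cup K')+\rho(K\cap K')=\rho(K)+\rho(K')$ holds with or without a hub.

Given a multiset $\CC$ of cycles and paths, the \emph{cost} of the hub is the sum
of the loads of its edges. The cost of any other vertex $v$ is the sum of the
$c(v)$ largest loads at $v$. Let $\cost(\CC)$ be the total cost. The graph is
\emph{good} if $\cost(\CC)\ge4\abs{\CC}$ for every multiset $\CC$ of cycles. A good
graph without a hub satisfies~\eqref{eq-main}.

\begin{lemma}\label{lem-paths}
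Let $K$ be good, and let $Q$ consist either of two or three nails, or of a nail
and the hub. Let $\DD$ be a multiset of cycles and $\PP$ a multiset of paths, each
joining two distinct vertices of $Q$. If $x$ of the paths join the same two
vertices $q_1$ and $q_2$, then
\[\cost(\DD\cup\PP)\ge4\abs{\DD}+\abs{\PP}+x.\]
\end{lemma}
\begin{proof}
For $q\in Q$, let $L_q$ be the number of paths ending at $q$, and let $z_q$ be the
number of other members of $\DD\cup\PP$ containing $q$. If $q$ is a nail, match as
many as possible of the paths ending at $q$ into pairs that use different edges
at $q$, and let $m_q$ be the number of pairs. The cost of $q$ is then
$z_q+L_q-m_q$. If $q$ is the hub, put $m_q=0$; its cost is $2z_q+L_q$.

Concatenating matched paths produces open and closed walks that never use the
same edge twice in succession. The number of open walks is
$o=\abs{\PP}-\sum_qm_q$. In any of the walks, the portion from the start of a
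$q_1q_2$-path to the start of the next one repeats a vertex, so it contains a
cycle. From disjoint portions we thus obtain $N\ge x-o$ cycles.

Add these cycles to $\DD$. No load of the new family exceeds the corresponding
load of $\DD\cup\PP$. A nail $q\in Q$ now costs at most $z_q+N$, and the hub, if
it is in $Q$, at most $2z_q+2N$. Since $K$ is good,
\[4\abs{\DD}+4N\le\cost(\DD\cup\PP)-\sum_{q\in Q}(L_q-m_q)+3N.\]
The sum equals $\abs{\PP}+o$, and $N+o\ge x$.
\end{proof}

\begin{theorem}\label{thm-pot}
A charged graph with at most one hub is good if all its cores have potential at
least four.
\end{theorem}
\begin{proof}
Let $H$ be the graph and $\CC$ a multiset of cycles. We use induction on the
dimension of the cycle space. After deleting bridges, we may assume that $H$ is
$2$-edge-connected. If $H$ is a cycle, then $\cost(\CC)=\rho(H)\abs{\CC}$, so assume
it is not. Suppress the vertices of charge zero, and replace each vertex of degree
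two and charge two by two adjacent nails.

Now deleting a vertex of degree at most one from a subgraph strictly decreases its
potential, and a single edge has potential at least four. Hence:
\begin{itemize}
\item[$(*)$] every subgraph with an edge has potential at least four, and equality
holds only for single edges and connected cores.
\end{itemize}
Call a core \emph{tight} if its potential is four.

\emph{Removing the remaining charges of two.} Let $z$ have degree three and
charge two, with edges satisfying $\ell(e_1)\ge\ell(e_2)\ge\ell(e_3)$. For
$i\in\{2,3\}$, lowering $c(z)$ to one and subdividing $e_i$ by a nail does not
increase the cost. It preserves the hypothesis unless some tight core $K_i$
contains $z$ but not $e_i$. Suppose that both $K_2$ and $K_3$ exist. Then $e_1$ is
the only edge at $z$ in $K_2\cap K_3$, and $e_1$ alone has potential at least
five. By $(*)$ we get $\rho(K_2\cap K_3)\ge5$, so $\rho(K_2\cup K_3)\le3$, a
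contradiction. We may therefore assume that all charges equal one. Since
$\rho(H)\ge4$, there are at least two nails.

\emph{Adjacent nails.} Suppose that two nails are adjacent. Let $P$ be the
maximal path of nails containing them, let $a$ and $a'$ be its neighbors, and let
$X$ be the number of cycles of $\CC$ through $P$. The graph $K=H-V(P)$ is good by
induction. If $a=a'$, this vertex is the hub, and each of the $X$ cycles costs at
least four on its own. Otherwise, apply Lemma~\ref{lem-paths} to $K$ with
$Q=\{a,a'\}$. The vertices of $K$ cost at least $4(\abs{\CC}-X)+2X$, and those of
$P$ cost at least $2X$, as required.

\emph{Finding a tight core.} Let $t$ and $t'$ be nails, where the load at $t$ is
at least the load at $t'$. Suppressing $t$ and inserting a new nail next to $t'$
does not increase the cost. It leads to the previous case unless some tight core
contains $t$ but not $t'$. So we may assume that for any two nails, some tight
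core contains exactly one of them.

Let $K$ be a minimal tight core containing a nail of $H$. Suppose that it contains
two, and let $K'$ be a tight core containing exactly one of these. Both
$K\cap K'$ and $K\cup K'$ have potential at least four, hence exactly four. By
$(*)$, the intersection is a smaller tight core containing a nail. Thus $K$
contains exactly one nail of $H$. In particular $K\ne H$, and $K$ is good by
induction. Also, $K$ is induced, since adding an edge would lower its potential.
Let $\DD$ consist of the cycles of $\CC$ contained in $K$.

\emph{$K$ does not contain the hub.} Then exactly three edges leave $K$, at
distinct vertices $q_1,q_2,q_3$. Let $H_1$ be obtained by contracting $K$ to a
vertex $z$ of charge two. Each core of $H_1$ comes from a core of $H$ with the
same potential, so $H_1$ is good by induction. Suppose that $X$ cycles cross the
cut, and that the most frequently used pair of its edges is used by $x$ of them.
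Then $z$ costs $X+x$. By Lemma~\ref{lem-paths}, the vertices of $K$ cost at least
$4\abs{\DD}+X+x$ in $H$. Therefore
\[\cost(\CC)\ge\bigl(4\abs{\DD}+X+x\bigr)+\bigl(4(\abs{\CC}-\abs{\DD})-X-x\bigr)=4\abs{\CC}.\]

\emph{$K$ contains the hub $h$.} Then exactly one edge $qr$ leaves $K$ at a vertex
$q\ne h$. Let $H_1$ be obtained by replacing $K-h$ with a nail adjacent to $h$ and
$r$. Potentials are again preserved, so $H_1$ is good by induction. Each of the
$X$ cycles through $qr$ meets $K$ in a path from $q$ to $h$, and every other cycle
outside $\DD$ avoids the edges of $K$. By Lemma~\ref{lem-paths}, the cost within
$K$ is at least $4\abs{\DD}+2X$. In $H_1$ this is replaced by $2X$, paid by the new
nail and the new edge at $h$. Adding the two inequalities finishes the proof.
\end{proof}

Even faces impose no constraint in Lemma~\ref{lem-col}, and hubs let us exploit
this. An \emph{even region} of a $2$-connected plane charged graph is a set $S$
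of vertices with the following properties:
\begin{itemize}
\item exactly three edges leave $S$;
\item $S$ contains a specified even facial cycle;
\item contracting all other vertices to one vertex gives a subdivision of a
cyclically $4$-edge-connected cubic graph.
\end{itemize}

\begin{lemma}\label{lem-glue}
Let $S_1,\ldots,S_r$ be disjoint even regions of a $2$-connected plane charged
graph. Let $G_0$ be obtained by contracting each $S_i$ to a vertex $z_i$ of charge
one. Suppose that every core $K$ of $G_0$ satisfies
\begin{equation}\label{eq-glue}
\rho(K)+\sum_{z_i\in V(K)}\bigl(\deg_K(z_i)-1\bigr)\ge4.
\end{equation}
Then~\eqref{eq-main} holds for every multiset $\CC$ of cycles that contains none
of the specified facial cycles. In particular, the graph has a $(4-c)$-coloring.
\end{lemma}
\begin{proof}
Let $X_i$ be the number of cycles of $\CC$ that cross the cut around $S_i$. Let
$G_i$ be obtained by contracting everything outside $S_i$ to a vertex $z_i'$ of
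charge one. At each $z_i$ and each $z_i'$, subdivide the two least loaded edges by
nails. Each such vertex, together with its two nails, costs $2X_i$.
By~\eqref{eq-glue} and Theorem~\ref{thm-pot}, the modified graph $G_0$ is good.

In $G_i$, contract the specified face $D_i$ to a hub $h$, and let $K$ be a core of
the result.
\begin{itemize}
\item If $h\notin V(K)$, then at least four edges separate $K$ from $D_i$.
\item If $h,z_i'\in V(K)$, then $h$ contributes two to $\rho(K)$, and $z_i'$ with
its nails contributes at least two.
\item If $h\in V(K)$ and $z_i'\notin V(K)$, then by~\eqref{eq-face} the vertices of
$K-h$ have at least two missing ends.
\end{itemize}
In each case $\rho(K)\ge4$, so this graph is good as well.

The image of any cycle other than $D_i$ still contains a cycle, and we keep one.
The hub costs no more than the vertices of $D_i$ contribute to~\eqref{eq-main}.
Altogether, the graphs $G_0,\ldots,G_r$ carry $\abs{\CC}+\sum X_i$ cycles. Their
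total cost is at most the right-hand side of~\eqref{eq-main} plus $4\sum X_i$.
This proves~\eqref{eq-main}.
\end{proof}

From now on, $G$ is a counterexample to Theorem~\ref{thm-main} with the fewest
vertices, drawn in the plane. Charges equal one unless we say otherwise, so the
nails of $G$ are its vertices of degree two.

\begin{lemma}\label{lem-conn}
The graph $G$ is obtained from a $3$-connected cubic graph $H$ by subdividing each
edge at most twice.
\end{lemma}
\begin{proof}
Put $g=44/15$. Colorings of the two sides of a bridge can be combined, so $G$ is
$2$-edge-connected. Suppose that a cut $\{u_1v_1,u_2v_2\}$ has at least three
vertices on each side. Replace either side by a path of length three between the
two ends on the other side. By minimality, each side has a $g$-coloring, with all
measures exactly $g$, in which these two ends share measure at most $8-2g$. Let
the shared measures be $a$ and $a'$.

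Place four blocks disjointly in $[0,8)$:
\begin{itemize}
\item the colors common to $u_1$ and $u_2$;
\item the colors common to $v_1$ and $v_2$;
\item one block holding the remaining colors of $u_1$ and of $v_2$;
\item one block holding the remaining colors of $u_2$ and of $v_1$.
\end{itemize}
This needs measure $a+a'+2\max\{g-a,g-a'\}=2g+\abs{a-a'}\le8$, and it colors $G$.

So every $2$-edge-cut cuts off one nail or two adjacent nails. Finally, $G$ is
neither a cycle nor a theta graph, because triangle-free graphs of these kinds map
homomorphically to $C_5$, and $\chi_f(C_5)=5/2$.
\end{proof}

Let $T$ be the dual of $H$. A \emph{side} is a set of at least three vertices of
$H$ with exactly three edges leaving it. We regard a side also as a subgraph of
$G$, including the nails on its inner edges. A side is \emph{bare} if it contains
no nail. It is \emph{odd} if all faces inside its disc have odd length in $G$, and
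\emph{even} otherwise. A minimal side that is even is an even region. The disc of
a bare odd side is a patch, so such a side has at least $15$ vertices.

\begin{lemma}\label{lem-three}
Let $G'$ be a $2$-connected induced subgraph of $G$, with charges such that every
core has potential at least three. Suppose that every core of potential three has
exactly three edges of $G'$ leaving it, contains no nail of $G$, and corresponds to
a disc of $T$ bounded by a cycle of length at most four. Then $G'$ has a
$(4-c-\frac1{15})$-coloring.
\end{lemma}
\begin{proof}
The minimal cores of potential three are pairwise disjoint. Indeed, if two of them
meet, they share a path between two vertices of degree three. Their intersection
then has potential at least four: by minimality if it contains a cycle, and because
it has total charge at least two if it is a forest. So their union would have
potential at most two.

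Let $S$ be one of these minimal cores. It has no surplus. If its disc contains an
even face, then by minimality $S$ is an even region, and we contract it. Otherwise
its disc is a patch, and we raise by one the charge of a uniformly random vertex of
$S$. By Lemma~\ref{lem-patch}, each vertex is chosen with probability at most
$1/15$.

Every core of potential three contains a minimal one, so~\eqref{eq-glue} now
holds. Apply Lemma~\ref{lem-glue} and average.
\end{proof}

\begin{lemma}\label{lem-bare}
The graph $G$ has at most three nails, and it has a bare side.
\end{lemma}
\begin{proof}
Let $n_2$ be the number of nails. If $n_2\ge4$, then every core has potential at
least three, with equality only for bare sides. So Lemma~\ref{lem-three} colors
$G$. Hence $n_2\le3$.

Suppose that no side is bare. For every vertex $w$ of $H$, the set $V(H)\setminus\{w\}$
is a side, so the nails do not all lie on one edge of $H$. Thus $n_2\in\{2,3\}$,
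and we can choose a set $A$ of $4-n_2$ nails, each alone on its edge. Give them
charge two. The total surplus is now four, at most two of it lies on any edge of
$H$, and every side contains a nail. So all cores have potential at least four.

By Theorem~\ref{thm-pot} and Lemma~\ref{lem-col}, there is a coloring with measure
$2$ on $A$ and $3$ elsewhere. Lemma~\ref{lem-dlp}, applied to a random vertex of
$A$, gives a coloring with measure at least $36/11$ on $A$ and $32/11$ elsewhere.
Mix the two with probabilities $4/15$ and $11/15$. Every vertex gets at least
\[\tfrac4{15}\cdot2+\tfrac{11}{15}\cdot\tfrac{36}{11}
=\tfrac4{15}\cdot3+\tfrac{11}{15}\cdot\tfrac{32}{11}=\tfrac{44}{15},\]
a contradiction.
\end{proof}

It remains to make up for the shortage of nails. We do so by deleting vertices of
a face, which creates vertices of degree two whose charge we can raise for free.

\begin{lemma}\label{lem-even}
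If $H$ is cyclically $4$-edge-connected, then every even face of $G$ contains a
nail.
\end{lemma}
\begin{proof}
Let $C=s_1\ldots s_{2k}$ be an even face without nails, and let $t_i$ be the third
neighbor of $s_i$ in $H$. The vertices $t_i$ are distinct. Let $G'$ be obtained
from $G$ by deleting $C$ and the nails on the edges $s_it_i$.
By~\eqref{eq-face}, $G'$ is $2$-connected, and one of its facial cycles visits
$t_1,\ldots,t_{2k}$ in this order. Choose a parity uniformly at random. Give $t_i$
charge two if $i$ has this parity, and charge zero otherwise. Then
$\rho(G')\ge2k\ge4$.

Let $K$ be an induced core with $\rho(K)\le3$. Two or three edges of $G'$ leave
$K$, so $K$ contains no $t_i$ of charge two. The cut meets the facial cycle above
in at most two edges, so $K$ contains at most one $t_i$. On the other hand, at
least four edges of $G$ separate $K$ from $C$. Hence $K$ contains exactly one
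$t_i$ and no nail, three edges of $G'$ leave it, and $\rho(K)=3$. Thus
Lemma~\ref{lem-three} applies to $G'$.

Take the resulting coloring, with all measures exactly as required. Give the nails
on $s_it_i$ sets of measure $4-c(t_i)$, disjoint from those of their neighbors. If
$c(t_i)=0$, give $s_i$ the empty set. If $c(t_i)=2$, give $s_i$ all colors unused by
its neighbor outside $C$, which have measure at least six. On average, every
vertex gets at least $3-\frac1{15}$, a contradiction.
\end{proof}

Odd faces require more care. A face $f$ is \emph{deep} if the following hold.
\begin{enumerate}[label=(D\arabic*)]
\item The face $f$ and all faces adjacent to it have odd length and contain no nail.
\item No separating triangle of $T$ contains a neighbor of $f$.
\item Every cycle of $T$ of length at most five through $f$ either bounds a disc
with no interior vertex or is the link of a vertex of degree five.
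\end{enumerate}

\begin{lemma}\label{lem-deep}
Let $S$ be a minimal side. If $S$ is bare and odd, then its disc contains a deep
face together with all faces adjacent to it.
\end{lemma}
\begin{proof}
Let $\Delta$ be the triangle of $T$ bounding the disc of $S$. Consider the patches
within this disc whose boundary contains at most one edge of $\Delta$. They exist:
the disc has at least six interior vertices, and we can remove the faces of $T$ at
two edges of $\Delta$. Choose such a patch $U$ with the fewest interior vertices,
and subject to this minimal under inclusion. Let $Z$ be its boundary. By
Lemma~\ref{lem-patch}, $Z$ is a $5$-cycle and some interior vertex $f$ has no
neighbor on $Z$. Condition (D1) is clear, and (D2) follows from the minimality of
$S$.

Let $Y$ be a cycle of length at most five through $f$. If $Y$ lies in $U$, it
encloses at most one vertex of $U$, which gives (D3). Otherwise, $Y$ consists of a
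path $FafbF'$ in $U$ and an edge $FF'$ outside $U$, where $F$ and $F'$ are
non-consecutive vertices of $Z$. Let $F''$ be their common neighbor on $Z$.

As $T$ is simple, the edge $FF'$ lies in the closed disc of $S$. The triangle
$FF''F'$ has two edges on $Z$, so it is not $\Delta$. By the minimality of $S$, it
bounds a face of $T$. Therefore $Y$ bounds a disc, within the disc of $S$, whose
interior vertices are $F''$ and some interior vertices of $U$ other than $a$, $f$
and $b$. The only edge of $Y$ that can belong to $\Delta$ is $FF'$. By the choice of
$U$, this disc is not a patch. So it has at most one interior vertex, and (D3)
holds.
\end{proof}

For a set $R$ of vertices, let $\rho_R(K)$ be the number of missing ends of $K$
plus the total surplus of $V(K)\cap R$. Note that $\rho_R(K)\le\rho(K)$.

\begin{lemma}\label{lem-window}
Let $f$ be a deep face of length $k$. There are a set $R$ of $3k$ vertices on $f$
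and its adjacent faces, and a random $2$-connected charged subgraph $G'$ obtained
from $G$ by deleting vertices of $R$ and changing charges in $R$, with the
following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that each outcome $G'$ is colored so that every $v\in R\cap V(G')$
gets measure at least $4-c(v)$. Then these colorings can be changed on $R$ into
colorings of $G$ in which every vertex of $R$ gets expected measure at least
$44/15$.
\item Every core $K$ of $G'$ has $\rho_R(K)\ge4$, with two possible exceptions, in
both of which $\rho_R(K)\ge3$. Either $K$ is disjoint from $R$ and is a side given by
a separating triangle of $T$, or $k=5$ and $K$ contains all vertices outside $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Label the boundary of $f$ as $s_0\ldots s_{k-1}$, with indices modulo $k$ and with
the starting vertex chosen uniformly at random. Let $t_i$ be the third neighbor of
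$s_i$, and let $a_i$ be the face across the edge $s_is_{i+1}$. Let $u_i$ be the
neighbor of $t_{i+1}$ on $a_i$ other than $s_{i+1}$. By (D3), two of the faces $a_i$
meet only if they are consecutive, and then only in an edge $s_it_i$. Since they
have length at least five, the $3k$ vertices $s_i$, $t_i$, $u_i$ are distinct. They
form the set $R$.

Put $m=1$ if $k=5$ and $m=2$ otherwise, and let $G'=G-\{s_1,\ldots,s_{2m+1}\}$. The
faces $f,a_0,\ldots,a_{2m+1}$ merge into one face bounded by a cycle, so $G'$ is
$2$-connected. Give charge zero to $s_0$, $s_{2m+2}$ and $t_1,t_3,\ldots,t_{2m+1}$.
Give charge two to $t_2$ and $t_{2m}$, which coincide if $m=1$.

If $k\le7$, that is, if $k=2m+3$, we also raise by one the charge of a random
\emph{extra} vertex of $a_{k-1}$. It is $u_{k-1}$ with probability $1/3$, and each of
$s_0$, $t_0$, $s_{k-1}$, $t_{k-1}$ with probability $1/6$. Over the random labeling,
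each vertex of $R$ is extra with probability $1/(3k)\le1/15$.

To prove (i), shrink the sets of $t_2$ and $t_{2m}$ to measure $2-1/m$, and give
$s_2$ and $s_{2m}$ the complementary sets. Give the other deleted vertices the empty
set. Disregarding the extra vertex, the total measures of the $s_i$ and of the
$t_i$ are at least
\begin{align*}
2\cdot4+m(6+1/m)+3(k-2m-3)&=3k,\\
4(m+1)+m(2-1/m)+3(k-2m-1)&=3k,
\end{align*}
respectively. By the rotational symmetry of the construction, (i) follows.

To prove (ii), we may assume that $K$ is induced and that at most three edges leave
it. The vertices $t_2$ and $t_{2m}$ have surplus two, and the extra vertex has
surplus one. This settles the case $K=G'$. Otherwise the edges leaving $K$ form a
minimal cut of size two or three. So we are done if $K$ contains $t_2$ or $t_{2m}$.
Assume that both lie in $L=G'-V(K)$.

We record two consequences of the way the faces $a_i$ meet. The neighbors of $t_2$
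and $t_{2m}$ in $G'$ have degree three and do not lie on $a_{k-1}$. If $m=2$, then
$t_2$ and $t_4$ have no common neighbor.

The cut corresponds to a cycle in the dual of $G'$. Suppose first that it is also a
cut of $G$. Then it either cuts off a tree or comes from a separating triangle of
$T$. In the latter case, (D2) shows that $R$ lies on one side of the triangle, and
we have the first exception.

Suppose next that the dual cycle comes from a path of $T$ of length at most three
between two distinct merged faces. Joining its ends to $f$ gives a cycle of length
at most five through $f$. By (D3), one part of the cut is a tree, unless this cycle
is the link of a face of length five that is not merged. That face is adjacent to
$f$ and lies between two merged faces. So it is $a_{k-1}$, we have $k=2m+3$, and it
is the only cycle in its part of the cut. This part does not contain $t_2$, so it is
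$K$. Then three edges leave $K$ and $K$ contains the extra vertex, so
$\rho_R(K)\ge4$.

It remains to treat the case where $L$ is a tree. If two edges leave $L$, all its
vertices have degree two in $G'$. Then $m=1$ and $L=\{t_2\}$, which is the second
exception. If three edges leave $L$, exactly one of its vertices has degree three.
That vertex is adjacent to $t_2$ and $t_{2m}$, so again $m=1$. Moreover $L$ avoids
$a_4$, since the only vertices of degree two on $a_4$ are $s_0$ and $s_4$, whose
neighbors lie on $a_4$. Hence $K$ contains the extra vertex and $\rho_R(K)\ge4$.
\end{proof}

\begin{lemma}\label{lem-cut}
The graph $H$ is not cyclically $4$-edge-connected.
\end{lemma}
\begin{proof}
Suppose that it is. Then the first exception in Lemma~\ref{lem-window}(ii) cannot
occur, and every side is minimal. By Lemmas~\ref{lem-bare} and~\ref{lem-even}, some
side is bare and odd. Lemma~\ref{lem-deep} gives a deep face, to which we apply
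Lemma~\ref{lem-window}.

Suppose that this face has length at least seven, or that $G$ has a nail. Then all
cores of $G'$ have potential at least four, because nails lie outside $R$.
Theorem~\ref{thm-pot}, Lemma~\ref{lem-col} and Lemma~\ref{lem-window}(i) now color
$G$. If the face has length five and $G$ has at least $30$ vertices, the same
argument works after raising the charge of a uniformly random vertex outside $R$.
There are at least $15$ such vertices.

So $G$ is cubic and has fewer than $30$ vertices, and all its faces are odd by
Lemma~\ref{lem-even}. By Lemma~\ref{lem-patch}, no cycle of $T$ bounds a patch on both
sides, so every face is deep. As we have just seen, no deep face has length at
least seven. Thus $G$ is the dodecahedron. It is vertex-transitive with $20$
vertices and independence number $8$, so $\chi_f(G)=5/2$, a contradiction.
\end{proof}

We can now prove the two theorems.

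\begin{proof}[Proof of Theorem~\ref{thm-main}]
Consider the minimal counterexample $G$. By Lemma~\ref{lem-cut}, there are at least
two minimal sides, and the complement of each is also a side. The minimal sides are
pairwise disjoint. Indeed, if two of them met, at least four edges of $H$ would
leave their intersection and so at most two would leave their union. The union would
then be $V(H)$, and one of the two would properly contain the complement of the other.

We apply Lemma~\ref{lem-glue} with the even minimal sides as the regions.

\emph{Case 1: some minimal side $S$ is bare and odd.} Apply
Lemmas~\ref{lem-deep} and~\ref{lem-window} inside $S$. In every other minimal side
that is bare and odd, raise the charge of a uniformly random vertex. Each vertex is
chosen with probability at most $1/15$.

Now every minimal side other than $S$ is contracted, or contains a nail, or contains
a raised charge. So it adds at least one to the left-hand side of~\eqref{eq-glue},
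beyond $\rho_R$, for every core containing it. Both exceptional kinds of core in
Lemma~\ref{lem-window}(ii) contain such a side. Hence~\eqref{eq-glue} holds, and
Lemma~\ref{lem-glue} and Lemma~\ref{lem-window}(i) color $G$.

\emph{Case 2: every odd minimal side contains a nail.} By Lemma~\ref{lem-bare}, some
minimal side $S$ is even. We check~\eqref{eq-glue} for the cores $K\ne G_0$. It is
clear if $K$ has at least four missing ends. If $K$ has three, it comes from a side,
which contains a minimal side. If $K$ has two, it misses a single edge $e$ of $H$. In
that case $S$ contributes two, unless $e$ leaves $S$. If $e$ leaves $S$, then $S$ and
another minimal side contribute at least one each.

For $K=G_0$, condition~\eqref{eq-glue} also holds, unless $S$ is the only even
minimal side and exactly one nail lies outside it. In this last situation, the nail
lies in an odd minimal side $S'$. We claim that $S'$ has at least $12$ vertices.

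Let its disc have $p$ interior vertices, joined to the bounding triangle by $e$
edges. All these vertices have degree at least five in $T$, except for at most two of
degree four. In particular $p\ge2$. By the minimality of $S'$, each vertex of the
triangle has at least two interior neighbors, so $e\ge6$. Summing degrees gives
$6p-e\ge5p-2$, so $p\ge e-2\ge4$. If $p=4$, then $e=6$, and three interior vertices
form a triangle around the fourth, which is impossible. Hence $p\ge5$, and $S'$
consists of $2p+1\ge11$ vertices of $H$ and a nail.

Raise the charge of a vertex chosen uniformly among the vertices of $S'$ and the three
vertices of $S$ incident with the edges leaving $S$. There are at least $15$ choices.
If one of the latter three is chosen, treat its additional unit as a nail subdividing
that edge. This does not increase the right-hand side of~\eqref{eq-main}.
Condition~\eqref{eq-glue} now holds for $G_0$ as well, and Lemmas~\ref{lem-glue}
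and~\ref{lem-col} color $G$ after averaging.

Both cases contradict the choice of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exact}]
Give every vertex charge one. A $3$-coloring in the sense of Section~2 shows that
$\chi_f(G)\le8/3$.

For (a), let each vertex distribute at most one unit among its edges. A vertex on a
$5$-cycle gives $2/5$ to each of the two edges of that cycle and $1/5$ to its third
edge, if any. Every other vertex gives $1/3$ to each of its edges. This is well
defined because the $5$-cycles are vertex-disjoint. Each $5$-cycle receives at least
$4$, and each longer odd cycle receives at least $7\cdot3/5>4$. Summing over the
cycles of $\CC$ gives~\eqref{eq-main}, and Lemma~\ref{lem-col} applies.

Condition (b) says that every core has potential at least four. So
Theorem~\ref{thm-pot} and Lemma~\ref{lem-col} apply.

For (c), follow the proof of Lemma~\ref{lem-even}. A core of $G'$ of potential at most
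three would be separated from the even face by four edges, so there is none. We can
therefore use Theorem~\ref{thm-pot} and Lemma~\ref{lem-col} in place of
Lemma~\ref{lem-three}, and the loss of $1/15$ disappears.

For the last statement, give charge two to a uniformly random set of four vertices.
A core with fewer than four missing ends omits at most one vertex, so every core has
potential at least four. Averaging gives a $(3-4/n)$-coloring.
\end{proof}

\section{Conclusion}
Theorem~\ref{thm-main} falls short of Conjecture~\ref{conj} by $1/15$ of a unit of
charge per vertex. The loss has two sources. The first is regions in which all faces
are odd. The smallest such patch, a pentagon surrounded by five pentagons, has exactly
$15$ vertices. The second is graphs with one, two or three vertices of degree two. A
proof of the conjecture by this method would need a lossless argument for both. A
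natural intermediate target is $19/7$, the value proposed in~\cite{DLP} for a larger
class of graphs.

Theorem~\ref{thm-pot} holds for all graphs, and the proof of
Theorem~\ref{thm-exact}(b) uses planarity only through Lemma~\ref{lem-col}. This
suggests the following special case of the conjecture of~\cite{CGJ}.

\begin{problem}
Let $G$ be a subcubic graph in which every subgraph of minimum degree at least two has
at least four vertices of degree two. Is $\chi_f(G)\le8/3$?
\end{problem}

\end{document}
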